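# Three layers of infinite projective dimension: a direct proof via a corner ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huard, Lanzilotta and Mendoza proved that an Artin algebra of infinite-layer length at most three has finite finitistic dimension, with an explicit bound. We give a short proof from the horseshoe lemma, the Krull–Schmidt theorem and Fitting's lemma. The hypothesis becomes the identity $(eJe)^3=0$ for a suitable idempotent $e$, and the conclusion is read off from one short exact sequence. The proof uses no theory of layer lengths and no theorem about Igusa–Todorov functions. It gives the original bound and also a sharper one, which is attained.

## 1. Introduction

Throughout, $\Lambda$ is a left artinian ring with Jacobson radical $J$. Modules are finitely generated left modules, $\Omega X$ is the kernel of a projective cover of $X$, and $\operatorname{pd}0=0$. We write $\operatorname{add}X$ for the class of direct summands of finite direct sums of copies of $X$. The finitistic dimension $\operatorname{fin.dim}\Lambda$ is the supremum of the finite projective dimensions of modules. The Igusa–Todorov function $\Psi$, which takes values in the nonnegative integers, is defined in Section 2.

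Let $\alpha$ be the largest finite projective dimension of a simple module, or $0$ if there is none. Let $\Sigma_\infty$ be the direct sum of the simple modules of infinite projective dimension, one from each isomorphism class. For a module $X$, let $S(X)$ be the smallest submodule such that all composition factors of $X/S(X)$ have finite projective dimension. The *infinite-layer length* of $X$ is
$$\ell\ell^\infty(X)=\min\{i\ge 0:(S\circ\operatorname{rad})^i(S(X))=0\}.$$

**Theorem A** (Huard–Lanzilotta–Mendoza [3, Theorem 5.5 and Corollary 5.7]). *Let $\Lambda$ be an Artin algebra with $\ell\ell^\infty({}_\Lambda\Lambda)\le 3$. Then*
$$\operatorname{fin.dim}\Lambda\le \alpha+3+\Psi(\Omega^{\alpha+1}\Sigma_\infty\oplus\Omega^{\alpha+2}\Sigma_\infty).$$
*In particular, $\operatorname{fin.dim}\Lambda$ is finite if at most three of the radical layers $J^i/J^{i+1}$ have infinite projective dimension.*

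### Previous results

Finiteness for $J^3=0$ is due to Green and Zimmermann-Huisgen [1]. Igusa and Todorov [5] reproved it from their inequality
$$\operatorname{pd}X''\le\Psi(X'\oplus X)+1,$$
which holds for exact sequences $0\to X'\to X\to X''\to0$ with $\operatorname{pd}X''<\infty$.

The original proof of Theorem A develops the functor $S$ and the invariant $\ell\ell^\infty$, and then treats modules of infinite-layer length $1$, $2$ and $3$ in turn. It relies on the Igusa–Todorov inequality, on Wang's variant of it [6], and on the inequality $\Psi(X)\le1+\Psi(\Omega X)$ from [2].

The shortest earlier proof I know is the same authors' later one [4, Corollary 4.7]. It covers left artinian rings and any set of simple modules of finite projective dimension. It avoids the case analysis, but still uses layer lengths attached to torsion theories, together with results of [5] and [2].

Finiteness also follows by combining two other theorems. Zheng [8, Theorem 4.7] shows that algebras of layer length three are Igusa–Todorov algebras, and Wei [7] shows that Igusa–Todorov algebras have finite finitistic dimension. This route again rests on layer lengths and on [5].

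### What is new

We prove the following statement directly.

**Theorem B.** *Let $\Lambda$ be left artinian, and let $e\in\Lambda$ be an idempotent with $(eJe)^3=0$. Let $r\ge0$ be an integer such that every simple module killed by $e$ has projective dimension at most $r$. Let $\Sigma$ be the direct sum of the remaining simple modules, one from each isomorphism class. Then*
$$\operatorname{fin.dim}\Lambda\le r+2+\Psi(\Omega^r\Sigma\oplus\Omega^{r+1}\Sigma).$$

For a suitable $e$, the case $r=\alpha+1$ is Theorem A with exactly its bound (Section 4). The case $r=\alpha$ improves that bound (Section 5).

Two changes make the proof simpler than the earlier ones.

1. **Multiplication by $e$ replaces the theory of layer lengths.** The earlier proofs establish how $S$ and $\ell\ell^\infty$ behave under submodules, quotients, radicals and syzygies. Here the hypothesis is used once, in a one-line inclusion.
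2. **Only the definition of $\Psi$ is used.** The earlier proofs bound $\operatorname{pd}M$ by the value of $\Psi$ on a module depending on $M$. They then need further theorems to compare this with its value on a fixed module. We work from the start in the group attached to the fixed module, so no comparison is needed.

Two ideas are inherited. Passing from $M$ to $\Omega S(M)$ comes from [3]. Stabilising ranks and then applying Fitting's lemma is the method of Igusa and Todorov [5], and we carry it out in full. In addition, the condition $(eJe)^3=0$ is an explicit form of the description of layer length by products of ideals in [4, Remark 4.2].

## 2. Notation

Let $K$ be the free abelian group on the isomorphism classes of indecomposable nonprojective modules. By Krull–Schmidt, each module $X$ has a class $[X]\in K$ that counts its nonprojective indecomposable summands. Thus $[X]=[X']$ means that $X$ and $X'$ are isomorphic up to projective summands, and $[\Omega^kX]=0$ means that $\operatorname{pd}X\le k$. The rule $\Omega[X]=[\Omega X]$ defines an endomorphism of $K$.

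For a module $W$, let $\langle W\rangle\subseteq K$ be generated by the classes of the indecomposable summands of $W$. The groups $\Omega^j\langle W\rangle$ are free abelian of finite, nonincreasing rank. So there is a least integer $\Phi(W)\ge0$ such that $\Omega$ is injective on $\Omega^j\langle W\rangle$ for all $j\ge\Phi(W)$. Following [5], put
$$\Psi(W)=\Phi(W)+\max\{\operatorname{pd}Z: Z\text{ is a direct summand of }\Omega^{\Phi(W)}W,\ \operatorname{pd}Z<\infty\}.$$

For an exact sequence $0\to X'\to X\to X''\to0$ and $k\ge0$, the horseshoe lemma gives an exact sequence
$$0\to\Omega^kX'\to\Omega^kX\oplus(\text{projective})\to\Omega^kX''\to0.$$
It splits if $\operatorname{pd}X''\le k$, and its first term is zero if $\operatorname{pd}X'<k$. Hence:

- **(H1)** If $\operatorname{pd}X''\le k$, then $[\Omega^kX]=[\Omega^kX']$.
- **(H2)** If $\operatorname{pd}X'<k$, then $[\Omega^kX]=[\Omega^kX'']$.

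## 3. Proof of Theorem B

Put $W=\Omega^r\Sigma\oplus\Omega^{r+1}\Sigma$, and let $M$ be a module of finite projective dimension. Every module killed by $e$ has projective dimension at most $r$, because its composition factors do.

**Step 1: replace $M$ by a subquotient of a syzygy.** Let $P\to\Lambda eM$ be a projective cover with kernel $L$, and put
$$N=\Lambda eL/JeJeL.$$
The submodule $\Lambda eP$ already maps onto $\Lambda eM$, so $P=\Lambda eP$. Hence $L\subseteq JP=JeP$, and
$$e\cdot JeJeL\subseteq(eJe)^3P=0.$$
The modules $M/\Lambda eM$ and $L/\Lambda eL$ are also killed by $e$. Applying (H1) twice and then (H2) gives
$$[\Omega^{k+1}M]=[\Omega^kL]=[\Omega^k(\Lambda eL)]=[\Omega^kN]\qquad\text{for all }k>r.\tag{1}$$
In particular, $\operatorname{pd}N<\infty$.

**Step 2: restrict the projective cover of $N$ to the radicals.** Put $A=N/JN$ and $B=\Lambda eJN$. A projective cover $Q\to N$ also gives a projective cover of $A$, with kernel $\Omega A=JQ$. Its restriction to $JQ$ therefore gives an exact sequence
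$$0\to\Omega N\to\Omega A\to JN\to0.\tag{2}$$

Since $N=\Lambda eN$, we have $JB=JeJeN=0$. So $A$ and $B$ are both semisimple. As $A=\Lambda eA$ and $B=\Lambda eB$, both lie in $\operatorname{add}\Sigma$. Since $e$ kills $JN/B$, (H1) gives
$$x:=[\Omega^{r+1}A]-[\Omega^r(JN)]=[\Omega^{r+1}A]-[\Omega^rB]\in\langle W\rangle.$$

As $\operatorname{pd}\Omega N<\infty$, applying (H2) to (2) shows that some power of $\Omega$ kills $x$. By the definition of $\Phi$, already $\Omega^{\Phi(W)}x=0$.

Put $n=r+\Phi(W)$. Then $\Omega^{n+1}A$ and $\Omega^n(JN)$ have the same nonprojective part $Y$. As a summand of $\Omega^{n+1}A$, the module $Y$ lies in $\operatorname{add}\Omega^{\Phi(W)}W$. The horseshoe lemma turns (2) into an exact sequence
$$0\to\Omega^{n+1}N\to Y\oplus P'\to Y\oplus P''\to0\tag{3}$$
with $P'$ and $P''$ projective.

**Step 3: apply Fitting's lemma.** Let $h:Y\to Y$ be the corresponding component of the surjection in (3). Write $E^i(X)$ for the functor $\operatorname{Ext}^i_\Lambda(X,-)$. For $i\ge1$, sequence (3) gives an exact sequence
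$$E^i(Y)\xrightarrow{h^*}E^i(Y)\to E^i(\Omega^{n+1}N)\to E^{i+1}(Y)\xrightarrow{h^*}E^{i+1}(Y).\tag{4}$$
By Fitting's lemma, $Y=Y_0\oplus Y_1$, where $h$ preserves both summands, is nilpotent on $Y_0$ and is invertible on $Y_1$.

For large $i$ the middle term of (4) vanishes. Then $h^*$ is both surjective and nilpotent on $E^i(Y_0)$, so $E^i(Y_0)=0$. Thus $\operatorname{pd}Y_0<\infty$. Every indecomposable summand of $Y_0$ is a summand of $\Omega^{\Phi(W)}W$, so
$$\operatorname{pd}Y_0\le d:=\Psi(W)-\Phi(W).$$

For all $i>d$, the map $h^*$ is therefore invertible on $E^i(Y)=E^i(Y_1)$. By (4), $E^{d+1}(\Omega^{n+1}N)=0$, and so
$$\operatorname{pd}N\le n+1+d=r+1+\Psi(W).$$
Taking $k=r+1+\Psi(W)$ in (1) gives $\operatorname{pd}M\le r+2+\Psi(W)$. $\qquad\blacksquare$

## 4. Proof of Theorem A

The semisimple ring $\Lambda/J$ has an idempotent that acts as $1$ on the simple modules of infinite projective dimension and as $0$ on the others. Lift it to an idempotent $e\in\Lambda$.

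For a submodule $U\subseteq X$, all composition factors of $X/U$ have finite projective dimension if and only if $e(X/U)=0$, that is, $\Lambda eX\subseteq U$. Hence $S(X)=\Lambda eX$. Since $\operatorname{rad}X=JX$, we obtain
$$(S\circ\operatorname{rad})^3(S(\Lambda))=(\Lambda eJ)^3\Lambda e\Lambda=\Lambda(eJe)^3\Lambda.$$
Thus $\ell\ell^\infty({}_\Lambda\Lambda)\le3$ if and only if $(eJe)^3=0$. Theorem B, with $\Sigma=\Sigma_\infty$ and $r=\alpha+1$, now gives the stated bound.

For the last assertion, $J^i/J^{i+1}$ has infinite projective dimension exactly when $eJ^i\ne eJ^{i+1}$. If this happens at most three times, the chain
$$e\Lambda\supseteq eJ\supseteq eJ^2\supseteq\cdots\supseteq0$$
has at most three nonzero factors. Each factor is killed by $eJe$, so $(eJe)^3=0$, and the same bound applies. $\qquad\blacksquare$

## 5. A sharper bound

Taking $r=\alpha$ in Section 4 gives the following.

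**Corollary C.** *If $\Lambda$ is left artinian and $\ell\ell^\infty({}_\Lambda\Lambda)\le3$, then*
$$\operatorname{fin.dim}\Lambda\le\alpha+2+\Psi(\Omega^\alpha\Sigma_\infty\oplus\Omega^{\alpha+1}\Sigma_\infty).$$

This bound never exceeds that of Theorem A, because $\Psi(X)\le1+\Psi(\Omega X)$ for every module $X$ [2, Proposition 3.5]. We use that inequality only for this comparison. The next example shows that the new bound can be strictly smaller, and that its constant $2$ cannot be lowered.

**Example.** Take the quiver with vertices $1,2,3,4$, arrows $b_i:1\to i$ for $1\le i\le4$, and arrows $c_j:j\to1$ for $j=3,4$. Compose paths from right to left. Let $\Lambda$ be its path algebra over a field, modulo all paths of length two except $b_1c_j$ and $b_jc_j$ for $j=3,4$. Then $J^3=0$.

Write $S_i$ and $P_i$ for the simple and indecomposable projective modules, and put $C_j=JP_j$ for $j=3,4$. Then
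$$P_2=S_2,\qquad JP_1=S_1\oplus S_2\oplus S_3\oplus S_4,$$
$$C_3\cong P_1/(S_2\oplus S_4),\qquad C_4\cong P_1/(S_2\oplus S_3).$$
So $\Omega$ acts in $K$ by
$$[S_3]\mapsto[C_3]\mapsto[S_4]\mapsto[C_4]\mapsto[S_3],\qquad[S_1]\mapsto[S_1]+[S_3]+[S_4].$$
This is an automorphism of the group generated by these five classes, so all five modules have infinite projective dimension. It follows that $\alpha=0$, that $\Sigma_\infty=S_1\oplus S_3\oplus S_4$, and that $\Psi(\Omega^r\Sigma_\infty\oplus\Omega^{r+1}\Sigma_\infty)=0$ for every $r\ge0$. Theorem A gives the bound $3$, and Corollary C gives the bound $2$.

The diagonal map $P_1\to C_3\oplus C_4\subseteq P_3\oplus P_4$ has kernel $S_2=P_2$. Its cokernel $M$ has the minimal projective resolution
$$0\to P_2\to P_1\to P_3\oplus P_4\to M\to0.$$
Hence $\operatorname{fin.dim}\Lambda=2$.
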